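\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{An almost linear gain in multicolor Boolean Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $t$-color Boolean Ramsey number of a poset $P$ is at least $t\cdot e(P)$, where $e(P)$ is the number of middle levels of a Boolean lattice that can be taken without creating a copy of $P$.
Cox and Stolee asked whether this bound is correct up to an additive constant.
We show that it is not, even when $P$ is a Boolean lattice, and that the difference can be almost linear in $t$.
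For every fixed $d\geq 8$, the $t$-color Boolean Ramsey number of $B_d$ is at least $dt+\Omega(t/\log t)$.
For $d\geq 7(k+2)^2$, the logarithm can be replaced by the $k$-fold iterated logarithm.
The colorings are explicit and are built from low-degree polynomials over $\FF_2$.
\end{abstract}

\maketitle

\section{Introduction}

The simplest way to avoid a poset in the Boolean lattice is to use only a few levels.
Much of extremal poset theory asks how far this construction is from the best one.
The Tur\'an problem asks this for a single family of sets, while the Ramsey problem asks it for a partition of the whole lattice.
We study the Ramsey problem when the poset is fixed and the number of parts grows.

Let $B_n$ be the lattice of subsets of $\{1,\dots,n\}$.
A \emph{weak embedding} of a poset $P$ into $B_n$ is an injection $\varphi$ with $\varphi(x)\subseteq\varphi(y)$ whenever $x\leq y$, and its image is a \emph{copy} of $P$.
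Following Cox and Stolee~\cite{CS18}, the \emph{Boolean Ramsey number} $\BR^1_t(P)$ is the least $N$ for which every $t$-coloring of the elements of $B_N$ has a monochromatic copy of $P$.
Let $e(P)$ be the largest $m$ such that no Boolean lattice has a copy of $P$ within its middle $m$ levels.
Giving each color $e(P)$ consecutive levels shows that $\BR^1_t(P)\geq t\cdot e(P)$.
We call the difference $\BR^1_t(P)-t\cdot e(P)$ the \emph{excess}.

Cox and Stolee proved that the excess is $0$ for uniformly Lubell-bounded posets and $1$ for the butterfly.
For the Boolean lattice, where $e(B_d)=d$, they proved $dt\leq\BR^1_t(B_d)\leq 2d^2t$, and they showed that $\BR^1_2(B_d)\geq 2d+1$ when $3\leq d\leq 8$ or $d\geq 13$.
They singled out the value of $\BR^1_t(B_d)$ as the main open problem on these numbers, and they asked whether each poset $P$ has a constant $c(P)$ with
\begin{equation}\label{eq:question}
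\BR^1_t(P)=t\cdot e(P)+c(P).
\end{equation}
(Antichains must be set aside, since for them $e(P)=0$ and the Ramsey number is logarithmic in $t$ by counting.)

Later work has mostly concerned two colors.
Gr\'osz, Methuku and Tompkins~\cite{GMT23} extended the gain of one level to Boolean lattices of unequal dimensions, and Axenovich and Winter~\cite{AW24} proved $\BR^1_2(B_d)\leq 0.96d^2$ for large $d$.
For induced copies, in the problem introduced by Axenovich and Walzer~\cite{AW17}, the lower bound was raised in~\cite{BP23,Winter25,IW26} and recently to $\Omega((d/\log d)^{3/2})$ by Gajdzica, Hodor and Micek~\cite{GHM26}.
On the Tur\'an side, Ellis, Ivan and Leader~\cite{EIL24} found families with no copy of $B_d$ that are larger than the middle $d$ levels by a constant factor when $d\geq 4$, and Tompkins~\cite{Tompkins26} did the same for $d=2$.
One large family does not produce a coloring, however, as the sets that it omits need colors too.
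We know of no earlier lower bound on $\BR^1_t(B_d)-dt$ that tends to infinity with $t$ for a fixed $d$.

We show that \eqref{eq:question} fails for all Boolean lattices of dimension at least $8$, and by a wide margin.
Theorem~\ref{thm:log} states that
\[
\BR^1_t(B_d)\geq dt+\left\lfloor\frac{t}{2\lceil\lg(dt+t)\rceil}\right\rfloor\qquad\text{for all $d\geq 8$ and $t\geq 1$.}
\]
As $\BR^1_t(B_d)$ is at most linear in $t$, the excess of each of these lattices is $t^{1-o(1)}$.
In higher dimensions we come closer still to a linear excess: Theorem~\ref{thm:iterated} states that
\[
\BR^1_t(B_d)\geq dt+\frac{t}{\lg^{(k)}t}\qquad\text{for $d\geq 7(k+2)^2$ and all large $t$,}
\]
where $\lg^{(k)}$ is the $k$-fold iterated logarithm.
Every induced copy is a copy, so both bounds also hold for the induced Ramsey numbers.

Our starting point is the coloring of Cox and Stolee, in which two colors share one level and each color meets $d+1$ levels.
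The shared level has to be split so that no $d$-dimensional subcube meets it in a monochromatic layer of a prescribed rank.
Such layers are the \emph{daisies} of Bollob\'as, Leader and Malvenuto~\cite{BLM11}, whose Ramsey numbers were studied by Pudl\'ak, R\"odl and Sales~\cite{PRS24}.
When $d$ is fixed and the lattice is large, Ramsey's theorem rules out any such split.
We therefore gain a level gradually, over a long sequence of colors, each of which takes a slightly larger share of its last level than the one before.
In Section~\ref{sec:gain}, we reduce this plan to finding a labeling of the lattice with few values.
In Section~\ref{sec:poly}, we obtain such labelings from polynomials over $\FF_2$, using a lemma of Heged\H{u}s~\cite{Hegedus10}, and we prove the first bound with quadratic polynomials.
Section~\ref{sec:iterated} uses higher degrees to prove the second bound.

\subsection{Notation}

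We write $[n]=\{1,\dots,n\}$, and $\binom{X}{j}$ is the family of $j$-element subsets of $X$.
The \emph{$j$th level} of $B_n$ is $\binom{[n]}{j}$.
Logarithms to base $2$ are written $\lg$, with $\lg^{(0)}x=x$ and $\lg^{(k+1)}x=\lg(\lg^{(k)}x)$.

A \emph{$d$-cube} in $B_n$ is a pair $Q=(X,D)$ of disjoint subsets of $[n]$ with $|D|=d$.
We call $X$ the \emph{base} of $Q$, and the \emph{$j$th layer} of $Q$ is
\[
Q_j=\left\{X\cup S: S\in\tbinom{D}{j}\right\}.
\]

A function $f:B_n\to\FF_2$ has \emph{degree at most $r$} if there are coefficients $\beta_T\in\FF_2$ such that $f(X)=\sum_{T\subseteq X,\,|T|\leq r}\beta_T$ for all $X$.
Equivalently, $f(X)$ is a polynomial of degree at most $r$ in the characteristic vector of $X$.
Fixing some of the coordinates, or complementing them, does not raise the degree.

\section{Gaining a Level}\label{sec:gain}

A weak embedding of $B_d$ need not resemble a subcube.
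It does, however, wherever it sends consecutive inner levels to consecutive levels.

\begin{lemma}\label{lem:rigid}
Let $1\leq a<b\leq d-1$ and let $\varphi:B_d\to B_n$ be a weak embedding.
If $|\varphi(S)|-|S|$ is the same for all $S$ with $a\leq|S|\leq b$, then there is a $d$-cube $Q$ such that $\varphi$ maps $\binom{[d]}{j}$ onto $Q_j$ whenever $a\leq j\leq b$.
\end{lemma}

\begin{proof}
For $S\in\binom{[d]}{a}$ and $z\in[d]\setminus S$, let $\pi(S,z)$ be the only element of $\varphi(S\cup\{z\})\setminus\varphi(S)$.
We first show that $\pi(S,z)$ does not depend on $S$.

Let $|T|=a-1$ and let $x,y,z$ be distinct elements of $[d]\setminus T$.
For $u\in\{x,y,z\}$, put $A_u=\varphi(T\cup\{u\})$.
These three sets are distinct and have a common size $\ell$.
For distinct $u,v\in\{x,y,z\}$, the set $\varphi(T\cup\{u,v\})$ has size $\ell+1$, so it equals $A_u\cup A_v$.
In particular, the three pairwise unions are distinct, and so $A_z$ has an element $p\notin A_x\cup A_y$.
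It follows that $\pi(T\cup\{x\},z)=p=\pi(T\cup\{y\},z)$.
Any two $a$-subsets of $[d]\setminus\{z\}$ are joined by a sequence of such exchanges, so we may write $\pi(z)$ for $\pi(S,z)$.

The map $\pi$ is injective.
Indeed, given $y\neq z$, there is an $a$-set $S$ avoiding both, as $a\leq d-2$, and $\varphi(S\cup\{y\})\neq\varphi(S\cup\{z\})$.
Hence the symmetric difference of $\varphi(S)$ and $\pi(S)$ is unchanged when an element is added to an $a$-set $S$.
The containment graph between levels $a$ and $a+1$ of $B_d$ is connected, so this symmetric difference is a single set $X$ on both levels.
If $|S|=a$ and $z\notin S$, then $\pi(z)$ lies in neither $\varphi(S)$ nor $\pi(S)$, so $\pi(z)\notin X$.
Thus $Q=(X,\pi([d]))$ is a $d$-cube, and $\varphi(S)=X\cup\pi(S)$ when $|S|=a$.

Finally, if $a<|S|\leq b$, then $\varphi(S)$ contains the images of all $a$-subsets of $S$ and therefore contains $X\cup\pi(S)$.
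The two sets have the same size, so they are equal.
\end{proof}

Let $a$ and $q$ be positive integers with $a+q\leq d-1$.
A \emph{$(d,a,q)$-labeling of $B_n$ with $L$ values} is a map $w:B_n\to\{0,1,\dots,L-1\}$ such that
\begin{equation}\label{eq:labeling}
\text{every $d$-cube $Q$ has sets $A\in Q_a$ and $B\in Q_{a+q}$ with $w(A)<w(B)$.}
\end{equation}
Such a labeling gains one level for every $L$ colors.

\begin{prop}\label{prop:gain}
If $B_{(d+1)t}$ has a $(d,a,q)$-labeling with $L$ values, then
\[
\BR^1_t(B_d)\geq dt+\lfloor t/L\rfloor.
\]
\end{prop}

\begin{proof}
Let $g=\lfloor t/L\rfloor$ and $N=dt+g-1$.
Since $N\leq(d+1)t$, the labeling restricts to a $(d,a,q)$-labeling $w$ of $B_N$.
We construct a $t$-coloring of $B_N$ with no monochromatic copy of $B_d$.

Share out the lowest $at$ levels so that each color receives $a$ whole levels, and share out the highest $(d-a-q)t$ levels so that each color receives $d-a-q$ whole levels.
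The number of levels that remain is
\[
qt+g=g(Lq+1)+(t-gL)q.
\]
Cut them into $g$ \emph{bands} of $Lq+1$ consecutive levels and $t-gL$ blocks of $q$ levels.
Assign $L$ colors to each band and one color to each block, using every color once.
A block is colored entirely with its color.

Now consider a band, consisting of the levels $\ell,\ell+1,\dots,\ell+Lq$, with colors $c_0,\dots,c_{L-1}$.
Give the color $c_i$ to each set $X$ for which
\begin{enumerate}
\item $|X|=\ell+iq$ and $w(X)\geq i$, or
\item $\ell+iq<|X|<\ell+(i+1)q$, or
\item $|X|=\ell+(i+1)q$ and $w(X)\leq i$.
\end{enumerate}
For $0<i<L$, level $\ell+iq$ is split between $c_{i-1}$ and $c_i$.
As $0\leq w\leq L-1$, all of level $\ell$ receives $c_0$ and all of level $\ell+Lq$ receives $c_{L-1}$.
So every set in the band receives exactly one color.

The color of a block meets only $d$ levels of $B_N$, so it has no chain of $d+1$ sets and no copy of $B_d$.
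Suppose that $\varphi$ is a weak embedding of $B_d$ into the color $c_i$ of some band.
This color is confined to $d+1$ levels: $a$ levels below the band, the $q+1$ levels from $\ell+iq$ to $\ell+(i+1)q$, and $d-a-q$ levels above the band.
Every $S\subseteq[d]$ lies in a chain of $d+1$ sets, whose images must occupy these levels in order.
Hence $|\varphi(S)|=\ell+iq+|S|-a$ whenever $a\leq|S|\leq a+q$.
By Lemma~\ref{lem:rigid}, there is a $d$-cube $Q$ such that $Q_a$ lies in level $\ell+iq$, $Q_{a+q}$ lies in level $\ell+(i+1)q$, and both layers have color $c_i$.
Then $w\geq i$ on $Q_a$ and $w\leq i$ on $Q_{a+q}$, contrary to \eqref{eq:labeling}.
Therefore $\BR^1_t(B_d)>N$.
\end{proof}

\section{Labelings from Polynomials}\label{sec:poly}

Condition \eqref{eq:labeling} compares two different layers of a cube.
We relate them through the following form of a lemma of Heged\H{u}s.
The short counting proof is also known (see~\cite{HRRY19} for an argument of this type), and we include it to fix the parameters.

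\begin{lemma}[Heged\H{u}s~\cite{Hegedus10}]\label{lem:hegedus}
Let $q$ be a power of $2$, let $1\leq r<q$, and let $d\geq 2r+q$.
Let $f:B_n\to\FF_2$ have degree at most $r$, let $Q$ be a $d$-cube, and let $c\in\FF_2$.
Then $f$ is identically $c$ on $Q_r$ if and only if $f$ is identically $c$ on $Q_{r+q}$.
\end{lemma}

\begin{proof}
If $q\leq m<2q$, then $\binom{m}{q}$ is odd, because $(1+x)^m=(1+x^q)(1+x)^{m-q}$ over $\FF_2$.

Write $Q=(X,D)$ and let $F$ be any function of degree at most $r$ on the subsets of $D$.
We claim that if $r\leq j\leq d-q$ and $F=c$ on all $j$-sets, then $F=c$ on all $(j+q)$-sets.
Let $B\in\binom{D}{j+q}$ and choose $E\subseteq B$ with $|E|=r+q$.
A set $T\subseteq B$ with $|T|\leq r$ is disjoint from exactly $\binom{r+q-|T\cap E|}{q}$ of the $q$-subsets of $E$, and this number is odd.
Therefore
\[
F(B)=\sum_{Y\in\binom{E}{q}}F(B\setminus Y)=\binom{r+q}{q}c=c,
\]
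as claimed.

For one direction of the lemma, take $F(S)=f(X\cup S)$ and $j=r$.
For the other, take $F(S)=f(X\cup(D\setminus S))$ and $j=d-r-q$.
\end{proof}

We now use several polynomials as the binary digits of a label.

\begin{prop}\label{prop:digits}
Let $q$, $r$ and $d$ be as in Lemma~\ref{lem:hegedus}, and let $f_1,\dots,f_h:B_n\to\FF_2$ have degree at most $r$.
Suppose that for every $d$-cube $Q$, some $f_i$ is not constant on $Q_r$.
Then $B_n$ has a $(d,r,q)$-labeling with $2^h$ values.
\end{prop}

\begin{proof}
Regard the values of each $f_i$ as the integers $0$ and $1$, and let $w=\sum_{i=1}^h2^{h-i}f_i$.
Given a $d$-cube $Q$, let $i$ be the least index such that $f_i$ is not constant on $Q_r$.
By Lemma~\ref{lem:hegedus}, each of $f_1,\dots,f_{i-1}$ is constant on $Q_r\cup Q_{r+q}$, and $f_i$ is not constant on $Q_{r+q}$.
Choose $A\in Q_r$ with $f_i(A)=0$ and $B\in Q_{r+q}$ with $f_i(B)=1$.
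The first digit in which $w(A)$ and $w(B)$ differ is the $i$th, so $w(A)<w(B)$.
\end{proof}

It remains to find a short list of polynomials that are not all constant on $Q_r$, whatever the base of $Q$ may be.
The base affects only the terms of less than top degree, so we look for a certificate that involves the top coefficients alone.

Let $m\geq 1$ and let $P_1,\dots,P_m$ be disjoint $2$-element subsets of $[n]$.
A \emph{transversal} of these pairs is a set formed by taking one element from each, and the $2^m$ transversals form an \emph{octahedron}.
Given $\chi:\binom{[n]}{m}\to\FF_2$, the octahedron is \emph{odd for $\chi$} if the values of $\chi$ on its transversals sum to $1$.
Define a function of degree at most $m$ by
\[
f_\chi(X)=\sum_{T\in\binom{X}{m}}\chi(T).
\]

\begin{lemma}\label{lem:octahedron}
Let $\chi:\binom{[n]}{m}\to\FF_2$, let $Q=(X,D)$ be a $d$-cube, and let $m\leq r\leq d-m$.
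If $D$ contains an octahedron that is odd for $\chi$, then $f_\chi$ is not constant on $Q_r$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m\subseteq D$ be the pairs of the octahedron, and let $Y$ consist of $r-m$ other elements of $D$.
As $U$ runs over the transversals, the sets $X\cup Y\cup U$ lie in $Q_r$.
An $m$-set that misses some $P_i$ is contained in an even number of these sets.
An $m$-set that meets every $P_i$ is itself a transversal and is contained in exactly one of them.
Hence
\[
\sum_Uf_\chi(X\cup Y\cup U)=\sum_U\chi(U)=1.
\]
The sum on the left has an even number of terms, so they are not all equal.
\end{proof}

Quadratic polynomials already answer the question of Cox and Stolee.
Their coefficients come from the classical coloring of pairs of binary strings by the first position in which they differ.

\begin{theorem}\label{thm:log}
For all $d\geq 8$ and $t\geq 1$,
\[
\BR^1_t(B_d)\geq dt+\left\lfloor\frac{t}{2\lceil\lg(dt+t)\rceil}\right\rfloor.
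\]
\end{theorem}

\begin{proof}
Let $n=(d+1)t$, $\ell=\lceil\lg n\rceil$ and $h=\lceil\lg\ell\rceil$.
Identify the elements of $[n]$ with distinct binary strings of length $\ell$, and for $u\neq v$ let $\delta(u,v)\in\{0,\dots,\ell-1\}$ be the first position in which $u$ and $v$ differ.
For $i\in[h]$, let $\chi_i(\{u,v\})$ be the $i$th of the $h$ binary digits of $\delta(u,v)$.

We claim that every $d$-set $D\subseteq[n]$ contains an octahedron that is odd for some $\chi_i$.
Let $\alpha$ be the first position in which the strings of $D$ do not all agree.
This position splits $D$ into two nonempty parts, one of which, say $D'$, has at least three elements; choose $u_1$ in the other.
Let $\beta>\alpha$ be the first position in which the strings of $D'$ do not all agree.
It splits $D'$ into two nonempty parts; choose distinct $u_3,u_4$ in one and $u_2$ in the other.
Then
\[
\delta(u_1,u_2)=\delta(u_1,u_4)=\alpha,\qquad\delta(u_3,u_2)=\beta,\qquad\delta(u_3,u_4)>\beta.
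\]
If $i$ is a digit in which $\beta$ and $\delta(u_3,u_4)$ differ, then the octahedron with pairs $\{u_1,u_3\}$ and $\{u_2,u_4\}$ is odd for $\chi_i$.
This proves the claim.

By Lemma~\ref{lem:octahedron}, for every $d$-cube $Q$, one of $f_{\chi_1},\dots,f_{\chi_h}$ is not constant on $Q_2$.
Since $d\geq 8$, Proposition~\ref{prop:digits} applies with $r=2$ and $q=4$, and gives a $(d,2,4)$-labeling of $B_n$ with $2^h<2\ell$ values.
Proposition~\ref{prop:gain} completes the proof.
\end{proof}

\section{Iterated Logarithms}\label{sec:iterated}

To use fewer labels, we replace the coloring of pairs with a coloring of $s$-sets.
The following bound on the chromatic number of shift graphs is due to Erd\H{o}s and Hajnal; the proof that we give is the color reduction of Cole and Vishkin~\cite{CV86}.

\begin{lemma}[Erd\H{o}s and Hajnal~\cite{EH68}]\label{lem:shift}
For fixed $s\geq 1$ and large $n$, there is a coloring $\psi$ of $\binom{[n]}{s}$ with $O(\lg^{(s-1)}n)$ colors such that $\psi(\{u_1,\dots,u_s\})\neq\psi(\{u_2,\dots,u_{s+1}\})$ whenever $u_1<\dots<u_{s+1}$.
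\end{lemma}

\begin{proof}
For $s=1$, use $n$ distinct colors.
Given such a coloring $\psi$ of the $s$-sets with $M$ colors, write the colors as binary strings of length $\lceil\lg M\rceil$.
Color the set $\{u_1<\dots<u_{s+1}\}$ with the pair $(i,b)$, where $i$ is the first position in which $\psi(\{u_1,\dots,u_s\})$ and $\psi(\{u_2,\dots,u_{s+1}\})$ differ and $b$ is the digit of the former in that position.
If $\{u_1,\dots,u_{s+1}\}$ and $\{u_2,\dots,u_{s+2}\}$ receive the same $i$, then they receive different values of $b$.
This gives the required coloring of the $(s+1)$-sets with $2\lceil\lg M\rceil$ colors.
\end{proof}

The coloring $\psi$ is not constant on the $s$-subsets of any $(s+1)$-set.
That alone does not produce an odd octahedron: for $s\geq 2$, the function $\chi(T)=\sum_{u\in T}v_u$ has none, for any choice of the $v_u\in\FF_2$.
We get around this by passing to larger sets and reading only their first $s$ elements.
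For $U\subseteq[n]$ with $|U|\geq s$, let $\init_s(U)$ be the set of the $s$ smallest elements of $U$.
For $\chi:\binom{[n]}{s}\to\FF_2$ and $m\geq s$, define $\chi^{(m)}:\binom{[n]}{m}\to\FF_2$ by
\[
\chi^{(m)}(U)=\chi(\init_s(U)).
\]

\begin{lemma}\label{lem:extend}
Let $s\geq 2$ and let $D\subseteq[n]$ have at least $7s^2$ elements.
There is an $(s+1)$-set $V\subseteq D$ with the following property.
If $\chi:\binom{[n]}{s}\to\FF_2$ is not constant on $\binom{V}{s}$, then for some $m$ with $s\leq m\leq 3s$, the set $D$ contains an octahedron that is odd for $\chi^{(m)}$.
\end{lemma}

\begin{proof}
In this proof, the words \emph{consecutive} and \emph{interval} refer to the order on $D$.
Choose intervals $V=V_1\subset V_2\subset\dots\subset V_{s+1}$, where $|V_1|=s+1$ and each interval extends the previous one by $3s$ elements on both sides.
This is possible because $s+1+6s^2\leq 7s^2$.
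To \emph{slide} an element of a set is to replace it with an element of $D$ that is consecutive to it and is not in the set.
Any two subsets of an interval that have the same size are joined by a sequence of slides within that interval.

A \emph{box of order $j$} consists of $j$ disjoint pairs of consecutive elements, together with a set $Z$ of $s-j$ other elements.
The box is \emph{odd} if $\sum_U\chi(Z\cup U)=1$, where $U$ runs over the transversals of its pairs.
Since $\chi$ is not constant on $\binom{V_1}{s}$, some slide changes its value, so $V_1$ contains an odd box of order $1$.
Let $j\leq s$ be the largest index such that $V_j$ contains an odd box of order $j$.
Then $V_{j+1}$ contains no odd box of order $j+1$; when $j=s$, there are no boxes of that order at all.

Fix an odd box of order $j$ in $V_j$, and let $P_1,\dots,P_j$ be its pairs in increasing order.
They cut the rest of $V_{j+1}$ into intervals $G_0,\dots,G_j$, listed in increasing order.
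The inner intervals may be empty, but $|G_0|,|G_j|\geq 3s$.
For $Z\subseteq G_0\cup\dots\cup G_j$ with $|Z|\geq s-j$, put
\[
\sigma(Z)=\sum_U\chi(\init_s(Z\cup U)),
\]
where $U$ runs over the transversals of $P_1,\dots,P_j$.
The \emph{profile} of $Z$ is $(|Z\cap G_0|,\dots,|Z\cap G_{j-1}|)$.
We need two properties of $\sigma$.
\begin{enumerate}
\item If $|Z\setminus G_j|>s-j$, then $\sigma(Z)=0$.
\item The value $\sigma(Z)$ depends only on the profile of $Z$.
\end{enumerate}
For (1), at least $s$ elements of $Z\cup U$ come before $P_j$, so the two choices from $P_j$ give equal terms.
For (2), we may assume by (1) that $|Z\setminus G_j|\leq s-j$.
Then $\init_s(Z\cup U)=Z_0\cup U$ for every $U$, where $Z_0$ consists of the $s-j$ smallest elements of $Z$, and $Z_0$ has the same profile as $Z$.
So it suffices to compare two sets of size $s-j$ with the same profile.
Such sets are joined by slides within the intervals $G_0,\dots,G_j$.
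A slide that changed $\sigma$ would give an odd box of order $j+1$ in $V_{j+1}$, so (2) holds.

The fixed box shows that $\sigma$ takes the value $1$.
Among all $Z$ with $\sigma(Z)=1$, choose one for which $Y=Z\setminus G_j$ has as few elements as possible; by (1), $|Y|\leq s-j$.
Let $p$ be the power of $2$ with $s\leq p<2s$.
We add two kinds of pairs to $P_1,\dots,P_j$.
First, pair each element of $Y$ with an element of $G_j$.
Second, form $p$ \emph{long} pairs, each with one element in $G_0\setminus Y$ and one in $G_j$.
As $|Y|+p\leq 3s$, all of these pairs can be chosen disjoint.
The total number of pairs is $m=j+|Y|+p$, and $s\leq m\leq 3s$.

The sum of $\chi^{(m)}$ over this octahedron is $\sum_W\sigma(W)$, where $W$ runs over the transversals of the added pairs.
Fix the choices from the pairs of the first kind.
There are $\binom{p}{i}$ ways to take exactly $i$ elements of $G_0$ from the long pairs, and by (2) they all give the same value of $\sigma$.
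For $0<i<p$ these terms cancel, as $\binom{p}{i}$ is even.
For $i=p$ the term is $0$ by (1).
In the remaining terms, every long pair contributes its element of $G_j$, and $W\setminus G_j$ runs once over each subset of $Y$.
The proper subsets contribute $0$ by the minimality of $Y$, while $Y$ itself contributes $1$ by (2).
Hence the octahedron is odd for $\chi^{(m)}$.
\end{proof}

\begin{theorem}\label{thm:iterated}
Let $k\geq 1$ and $d\geq 7(k+2)^2$.
For all sufficiently large $t$,
\[
\BR^1_t(B_d)\geq dt+\frac{t}{\lg^{(k)}t}.
\]
\end{theorem}

\begin{proof}
Let $n=(d+1)t$, $s=k+2$ and $r=3s$, and let $q$ be the least power of $2$ greater than $r$.
Then $q\leq 6s$, so $2r+q\leq 12s\leq d$.
Let $\psi$ be the coloring from Lemma~\ref{lem:shift}, with $M=O(\lg^{(k+1)}n)$ colors, and let $\chi_1,\dots,\chi_{\lceil\lg M\rceil}$ be its binary digits.
Consider the functions
\[
f_{\chi_i^{(m)}},\qquad 1\leq i\leq\lceil\lg M\rceil,\quad s\leq m\leq 3s.
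\]
There are $h=(2s+1)\lceil\lg M\rceil$ of them, and each has degree at most $r$.

Let $Q=(X,D)$ be a $d$-cube and let $V\subseteq D$ be given by Lemma~\ref{lem:extend}.
Since $|V|=s+1$, the coloring $\psi$ is not constant on $\binom{V}{s}$, so some $\chi_i$ is not constant there.
Thus $D$ contains an octahedron that is odd for one of the functions $\chi_i^{(m)}$.
As $m\leq r\leq d-m$, Lemma~\ref{lem:octahedron} shows that $f_{\chi_i^{(m)}}$ is not constant on $Q_r$.

By Proposition~\ref{prop:digits}, $B_n$ has a $(d,r,q)$-labeling with
\[
L=2^h\leq(2M)^{2s+1}=O\!\left(\big(\lg^{(k+1)}t\big)^{2s+1}\right)=o\!\left(\lg^{(k)}t\right)
\]
values.
For large $t$ we therefore have $\lfloor t/L\rfloor\geq t/\lg^{(k)}t$, and Proposition~\ref{prop:gain} gives the result.
\end{proof}

The number of labels cannot be made constant, so Proposition~\ref{prop:gain} cannot give a linear excess.

\begin{prop}\label{prop:limit}
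For fixed $d$, $a$, $q$ and $L$, and for all large $n$, there is no $(d,a,q)$-labeling of $B_n$ with $L$ values.
\end{prop}

\begin{proof}
Suppose that $w$ is such a labeling.
By repeated use of Ramsey's theorem, there is a set $Z\subseteq[n]$ of size $d+Lq$ and a function $\omega$ such that $w(X)=\omega(|X|)$ for all $X\subseteq Z$.
Applying \eqref{eq:labeling} to cubes inside $Z$ whose bases have sizes $0,q,\dots,(L-1)q$ gives
\[
\omega(a)<\omega(a+q)<\dots<\omega(a+Lq),
\]
which requires $L+1$ values.
\end{proof}

\section{Future Work}

We have shown that the excess of $B_d$ is $t^{1-o(1)}$ for each $d\geq 8$, but we have not found its exact order.
The proof of Proposition~\ref{prop:limit} uses Ramsey's theorem for sets whose size grows with $L$, so it leaves room for labelings with far fewer values than any fixed iterated logarithm.
In our construction, the dimension $d$ bounds the degree of the polynomials, and this bounds the number of logarithms.

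\begin{question}
Is there a single $d$ such that, for every $k$, we have $\BR^1_t(B_d)\geq dt+t/\lg^{(k)}t$ for all large $t$?
\end{question}

The restriction $d\geq 8$ in Theorem~\ref{thm:log} comes from Lemma~\ref{lem:hegedus} with $r=2$ and $q=4$, and we see no reason for it to be the true threshold.

\begin{question}
What is the least $d$ for which $\BR^1_t(B_d)-dt$ is unbounded?
More generally, which posets have bounded excess?
\end{question}

Finally, our colorings gain at most one level per color.
They do not address the companion question in~\cite{CS18}, on the growth of $\BR^1_t(B_d)$ in $d$ when $t$ is fixed.

\end{document}
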